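\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DL}{\mathcal{DL}}
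\newcommand{\wt}{\widetilde}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ppt}{\mathsf{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator*{\colim}{colim}

\title{Derived Mackey functors\\ and elementary abelian descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Let $G$ be a finite group, and let $\DM(G)$ be the category of derived Mackey functors introduced by Kaledin \cite{K}. By \cite{PSW}, this is the category of $\Z$-modules in the category $\Sp^G$ of genuine $G$-spectra. An object $X \in \DM(G)$ can be taken apart into its geometric fixed points $\Phi^HX$, $H \subset G$, which are complexes of representations of the Weyl groups $N_G(H)/H$. The main theorem of \cite{K} (Theorem 6.17, together with Corollary 7.10) explains how to reassemble them: $\DM(G)$ is the derived category of comodules over an $A_\infty$-coalgebra whose components compute generalized Tate cohomology. The theorem also holds for finitely supported Mackey functors on any category ``of Galois type''.

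Counterparts for spectra were later found by Glasman \cite{G1} and by Ayala, Mazel-Gee and Rozenblyum \cite{AMR1}, \cite{AMR2}. There, an object is recorded by its geometric fixed points, gluing maps for all pairs of subgroups, and coherence data for all chains of subgroups.

For a cyclic $p$-group, most of this is redundant, and one only needs the gluing maps between consecutive subgroups. For spectra bounded below, this follows from the Tate orbit lemma of Nikolaus and Scholze \cite[Lemma I.2.1, Corollary II.4.7, Remark II.4.8]{NS}; for $\DM(\Z/p^n)$, it is \cite[Theorem B]{AMR2}. Quigley and Shah \cite{QS} proved a dihedral form of the lemma. One would like to know which part of the gluing data is essential for an arbitrary group.

\medskip

This paper gives the answer. A {\em section} of $G$ is a pair $(K,H)$ of subgroups with $H$ normal in $K$. Restricting to $K$ and applying $\Phi^H$ gives a tensor functor $\DM(G) \to \DM(K/H)$. Let $\Sec(G)$ be the category of those sections for which $K/H$ is an elementary abelian $p$-group for some prime $p$, the trivial group included. We prove the following.
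\begin{enumerate}
\item For every finite group $G$, these functors give an equivalence of symmetric monoidal $\infty$-categories
$$
\DM(G) \cong \lim_{(K,H) \in \Sec(G)^{opp}} \DM(K/H).
$$
\item The same formula holds for genuine $G$-spectra that are bounded below, and for compact $G$-spectra.
\item The choice of sections is optimal. Replace elementary abelian groups by any class $\X$ closed under subgroups and quotients. Then the formula holds for $\DM(G)$, or for spectra bounded below, if and only if $\X$ contains every elementary abelian subquotient of $G$.
\item For unbounded Mackey functors with coefficients in an arbitrary ring spectrum $R$, the formula holds if and only if the generalized Tate cohomology $R^{\tau Q}$ vanishes for every subquotient $Q$ of $G$ outside $\X$. For the whole of $\Sp^G$, one therefore needs exactly the subquotients of prime power order.
\end{enumerate}
Thus no gluing map or coherence has to be supplied outside of elementary abelian sections. Moreover, the limit is an ordinary homotopy limit along tensor functors, with no comodule or lax structure on top, so it also computes dualizable and invertible objects.

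All of this is deduced from Theorem~\ref{main}, which applies to every finite category of Galois type with a terminal object. In particular, it applies to finite sets and surjections, and so describes polynomial functors in terms of equivariant spectra for elementary abelian groups. The remaining cases of Kaledin's theorem are reduced to this one in Subsection~\ref{other.subs}; we do not prove a converse statement there.

\medskip

The cohomological input is old. It is Quillen's theorem \cite{Q}, which implies that the Euler class of the reduced regular representation is nilpotent unless the group is elementary abelian. Carlsson \cite{Ca} used this nilpotence in his proof of the Segal conjecture, to kill the inverse limit that we denote by $T_Q$. The vanishing in Proposition~\ref{bounded} is his argument combined with a Postnikov tower, as in \cite{NS} and, for trivial actions, in \cite[Subsection 3.2]{Su}. The condition $R^{\tau Q}=0$ was studied systematically by Mathew, Naumann and Noel \cite{MNN1}, \cite{MNN2}. Categories of sections have been used before to compute invariants of tensor categories. Balmer and Gallauer \cite{BG} express the Balmer spectrum of permutation modules as a colimit over elementary abelian sections. Burklund, Hausmann, Levy and Meier \cite{BHLM} compute the Balmer spectrum and the periodicity sheaf of compact $G$-spectra by descent to abelian $p$-sections. What we add is descent for the category itself, together with the exact conditions under which it holds.

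\medskip

Sections~\ref{pre.sec} and \ref{mack.sec} fix notation and recall the filtration by support. Section~\ref{tate.sec} contains everything we need about Tate cohomology. In Section~\ref{pt.sec} we construct the index category of the limit. The theorem is stated and proved in Section~\ref{desc.sec}, and Section~\ref{app.sec} draws the consequences.

\section{Homotopical preliminaries.}\label{pre.sec}

\subsection{Generalities.}
We use the language of $\infty$-categories \cite{HTT}, \cite{HA}. Limits are homotopy limits, and $\hom(-,-)$ is the mapping spectrum. Mapping spectra in a limit of stable categories are the limits of the mapping spectra of the components.

Throughout, $R$ is an associative ring spectrum, for instance an ordinary ring or the sphere $\Sph$. We write $\D(R)$ for left $R$-modules, and $\D(W,R)=\Fun(BW,\D(R))$ for modules with an action of a finite group $W$. A module is {\em bounded below} if $\pi_i=0$ for $i \ll 0$.

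Let $D$ be a diagram indexed by $J$, and let $I \subset J$ be a full subcategory. We will use two standard ways of shrinking a limit.
\begin{itemize}
\item[(L1)] If the embedding $I \subset J$ has a right adjoint, then $\lim_JD \cong \lim_ID$.
\item[(L2)] Suppose $D$ is the right Kan extension of $D|_I$, that is, $D(j) \cong \lim_{j \to i}D(i)$ for all $j \in J$. Then $\lim_{J'}D \cong \lim_ID$ for every full subcategory $J' \subset J$ containing $I$.
\end{itemize}

\subsection{Equivariant spectra.}\label{eq.subs}
We need the following facts about $R$-modules in $\Sp^W$; see for example \cite{MNN1}. The geometric fixed points functors $\Phi^L$, $L \subset W$, are jointly conservative. For a family $\F$ of subgroups, the isotropy separation sequence
\begin{equation}\label{iso.sep}
E\F_+ \otimes Z \to Z \to \wt{E}\F \otimes Z
\end{equation}
is, up to contractible choice, the only cofiber sequence with middle term $Z$ such that $\Phi^L$ kills the first term for $L \notin \F$ and the last term for $L \in \F$. The space $E\F$ is the colimit of the orbits $W/Q$ over the category $O_\F(W)$ of orbits with $Q \in \F$. Hence
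\begin{equation}\label{compl.eq}
\lim_{W/Q \in O_\F(W)^{opp}} \hom(\Res_QY,\Res_QZ) \cong \hom(Y,F(E\F_+,Z)),
\end{equation}
where $F(-,-)$ is the function spectrum.

Call $Z$ {\em free} if $\Phi^LZ=0$ for all $L \neq \{e\}$. The functor $M \mapsto M^\fr = EW_+ \otimes M$ is an equivalence from $\D(W,R)$ to the category of free objects. It commutes with restriction, induction and tensoring with $W$-spectra, and the categorical fixed points of $M^\fr$ are the homotopy orbits, $(M^\fr)^Q \cong M_{hQ}$.

For a group $Q \neq \{e\}$, let $\PP$ be the family of its proper subgroups, $V$ its reduced complex regular representation, and $a:S^0 \to S^V$ the inclusion. Then $\wt{E}\PP \cong \colim_n S^{nV}$, the colimit being taken along $a$.

\section{Recollection on Mackey functors.}\label{mack.sec}

The results of this section go back to \cite[Sections 5 and 6]{K} for complexes and to \cite{G1} for spectra. We include the proofs, in order to have them for arbitrary $R$.

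\subsection{Definitions.}
For an ordinary small category $\C$, let $\Gamma_\C$ be the category of formal finite coproducts of objects of $\C$ (in \cite{K}, it is $\C \wr \Gamma$). Following \cite{K}, $\C$ is {\em of Galois type} if its $\Hom$-sets are finite, all its morphisms are epimorphisms, and $\Gamma_\C$ has fibered products. Every endomorphism in such a category is invertible \cite[Lemma 6.2]{K}. So the set $[\C]$ of isomorphism classes is partially ordered, with $c \geq c'$ if there is a map $c \to c'$. We call $\C$ {\em finite} if $[\C]$ is finite, and we put $W_c=\Aut(c)$.

The basic example is the category $O_G$ of orbits of a finite group $G$. Here $\Gamma_\C$ is the category $\Gamma_G$ of finite $G$-sets, and $W_{G/H}=N_G(H)/H$. For the trivial group we get the category $\Gamma$ of finite sets.

Let $\Span(\Gamma_\C)$ be the $(2,1)$-category of spans in $\Gamma_\C$. The category $\DM(\C,R)$ of {\em derived Mackey functors} consists of the functors $\Span(\Gamma_\C)^{opp} \to \D(R)$ that preserve finite products \cite{Ba}. It is compactly generated by the objects $R_S$, $S \in \Gamma_\C$, characterized by $\hom(R_S,X)=X(S)$. The groupoid of spans $S' \gets T \to S$ is the free symmetric monoidal groupoid on the spans with $T \in \C$, so the Barratt--Priddy--Quillen theorem gives
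\begin{equation}\label{td.eq}
R_S(S') \cong \bigoplus_{c \in [\C]} R[\Hom(c,S') \times \Hom(c,S)]_{hW_c}.
\end{equation}
We write $\DM(G,R)$ for $\DM(O_G,R)$. This is the category of $R$-modules in $\Sp^G$ (\cite{GM}, \cite[Appendix A]{CMNN}), and $\DM(G,\Z)$ is Kaledin's $\DM(G)$ \cite{PSW}.

\subsection{Functoriality.}
A functor $x:\Gamma_\C \to \Gamma_{\C'}$ that preserves finite coproducts and fibered products induces a restriction functor $x^*$ and its left adjoint
$$
x_!:\DM(\C,R) \to \DM(\C',R), \qquad x_!R_S \cong R_{x(S)}.
$$
Both preserve colimits, and the construction is functorial in $x$. If $\C$ and $\C'$ have terminal objects and $x$ preserves them too, we say that $x$ is {\em lex}. Lex functors and their isomorphisms form a groupoid $\Lex(\Gamma_\C,\Gamma_{\C'})$. When $R$ is commutative and $x$ is lex, $x_!$ is symmetric monoidal for the Day convolution. If $x$ is restriction, inflation or passage to $H$-fixed points for finite $G$-sets, then $x_!$ is restriction, inflation or $\Phi^H$, respectively.

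Every $c \in \C$ gives a functor
$$
\tau_c:\Gamma_\C \to \Gamma_{W_c}, \qquad \tau_c(S)=\Hom(c,S).
$$
The {\em geometric fixed points} $\Phi^cX \in \D(W_c,R)$ are the value of $\tau_{c!}X$ at the free orbit. We say that $X$ is {\em supported in} a subset $\Lambda \subset [\C]$ if $\Phi^cX=0$ for all $c \notin \Lambda$. In the other direction, for $M \in \D(W_c,R)$ we put $j_cM=\tau_c^*(M^\fr)$. Explicitly,
\begin{equation}\label{j.eq}
(j_cM)(S) \cong (\Hom(c,S)_+ \otimes M)_{hW_c}.
\end{equation}

\subsection{Filtration by support.}
A subset $U \subset [\C]$ is {\em closed} if $c \in U$ and $c \geq c'$ imply $c' \in U$. We use the same letter for the corresponding full subcategory. The functor $r:\Gamma_\C \to \Gamma_U$ that discards the components outside $U$ is right adjoint to the embedding. So $U$ is of Galois type, and $r$ preserves finite coproducts and fibered products.

\begin{lemma}\label{closed}
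The functor $r^*$ identifies $\DM(U,R)$ with the full subcategory of those $X \in \DM(\C,R)$ for which $X(v)=0$ whenever $v \notin U$. For any $X$, the fiber of $X \to r^*r_!X$ lies in the localizing subcategory generated by the objects $R_v$, $v \in \C$, $v \notin U$.
\end{lemma}

\begin{proof}
For $X=R_S$, the map $X \to r^*r_!X$ is the projection onto the summands of \eqref{td.eq} with $c \in U$. The colimit of $\Hom(c,v)$ over all maps $v \to S$ with $v \in \C \setminus U$ is $\Hom(c,S)$ if $c \notin U$, and is empty otherwise. So by \eqref{td.eq}, the fiber is $\colim_{v \to S}R_v$. Since $r^*r_!$ preserves colimits, the second claim follows for all $X$. If $X$ vanishes outside $U$, then so does the fiber, which is therefore orthogonal to itself, and $X \cong r^*r_!X$. Since $r^*$ is conservative, this gives the first claim.
\end{proof}

\begin{lemma}\label{strata}
Let $\C$ be finite.
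\begin{enumerate}
\item For $M \in \D(W_c,R)$, the object $j_cM$ is supported in $\{c\}$, and the counit $\tau_{c!}j_cM \to M^\fr$ is an equivalence. In particular, $\Phi^cj_cM \cong M$.
\item Every $X \in \DM(\C,R)$ has a finite filtration with quotients $j_c\Phi^cX$, $c \in [\C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the cardinality of $[\C]$. Let $c$ be maximal, and let $U=[\C] \setminus \{c\}$. By \eqref{td.eq}, both $R_S(c)$ and $R_c(S)$ are $R[\Hom(c,S)]$. The first identification shows that the natural map $X(c) \to \Phi^cX$ is an equivalence for $X=R_S$, hence for all $X$. The second shows that the unit $R_c \to \tau_c^*\tau_{c!}R_c$ is an equivalence. Note also that $\tau_{c!}R_c \cong R[W_c]^\fr$.

It follows that every $X'$ in the localizing subcategory generated by $R_c$ satisfies $X' \cong j_c\Phi^cX'$. Lemma~\ref{closed} then gives a cofiber sequence
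$$
j_c\Phi^cX \to X \to r^*r_!X.
$$
It also follows that $\tau_{c!}j_cM \cong M^\fr$ and $r_!j_cM=0$ for $M=R[W_c]$, hence for all $M$. For $c' \in U$, the functor $\tau_{c'}$ factors through $r$. Thus $\Phi^{c'}$ and $j_{c'}$ are obtained from the corresponding functors for $U$ by composing with $r_!$ and $r^*$. Since $r_!r^* \cong \mathrm{Id}$ and $\Phi^cr^*=0$, both claims follow from those for $U$.
\end{proof}

Call $X$ {\em bounded below} if all its values are, and denote the category of such objects by $\DM_+(\C,R)$. For finite $\C$, Lemma~\ref{strata} and \eqref{j.eq} show that $X(v)$ is built from $\Phi^vX$ and homotopy orbits of the $\Phi^cX$ with $c>v$. By descending induction on $v$, $X$ is bounded below if and only if all $\Phi^cX$ are. In the same way, $X$ is supported in a closed subset $U$ if and only if it vanishes outside $U$.

\section{Generalized Tate cohomology.}\label{tate.sec}

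\subsection{Good modules.}
From now on, $\X$ is a nonempty class of finite groups closed under isomorphisms, subgroups and quotients. The subgroups of a finite group $W$ that lie in $\X$ form a family, also denoted by $\X$.

\begin{defn}
A module $M \in \D(W,R)$ is {\em good} (with respect to $\X$) if the map $M^\fr \to F(E\X_+,M^\fr)$ is an equivalence.
\end{defn}

For a group $Q \neq \{e\}$ and $M \in \D(Q,R)$, put
$$
T_Q(M) = F(\wt{E}\PP,M^\fr)^Q \cong \lim_n\,(S^{-nV} \otimes M)_{hQ}.
$$
This only depends on the spectrum with $Q$-action underlying $M$. For $Q=\Z/p^2$, it is a shift of the spectrum $(M_{h\Z/p})^{t\Z/p}$ of the Tate orbit lemma.

\begin{lemma}\label{good}
A module $M \in \D(W,R)$ is good if and only if $T_Q(M)=0$ for all subgroups $Q \subset W$ outside $\X$.
\end{lemma}

\begin{proof}
Let $N=F(\wt{E}\X,M^\fr)$, so that $M$ is good exactly when $N=0$. For $Q \in \X$ we have $N^Q=0$. For $Q \notin \X$ we have $\wt{E}\PP \otimes \Res_Q\wt{E}\X \cong \wt{E}\PP$, whence
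$$
F(\wt{E}\PP,\Res_QN)^Q \cong T_Q(M).
$$
This vanishes if $N=0$. If $N \neq 0$, take a minimal $Q$ with $N^Q \neq 0$. Then $Q \notin \X$ and $F(E\PP_+,\Res_QN)^Q=0$, so that $T_Q(M) \cong N^Q \neq 0$.
\end{proof}

\subsection{Unbounded modules.}
Let $Q \neq \{e\}$ act trivially on $R$, and put
$$
R^{\tau Q} = \Phi^QF(EQ_+,R) \cong \colim_n\,(S^{nV} \otimes R)^{hQ}.
$$
For $R=\Z$, this is the generalized Tate cohomology of \cite[Section 7]{K} with respect to the family of proper subgroups. It is a ring spectrum. Therefore it vanishes if and only if the class $a^n \cdot 1 \in \pi_0(S^{nV} \otimes R)^{hQ}$ is zero for some $n$.

\begin{prop}\label{unbounded}
We have $R^{\tau Q}=0$ if and only if $T_Q(M)=0$ for all $M \in \D(Q,R)$.
\end{prop}

\begin{proof}
The map $a^n:M \to S^{nV} \otimes M$ factors equivariantly as
$$
M \xrightarrow{\ (a^n \cdot 1) \otimes \mathrm{id}\ } S^{nV} \otimes R \otimes M \longrightarrow S^{nV} \otimes M.
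$$
So if $a^n \cdot 1=0$, then any $n$ consecutive maps in the tower defining $T_Q(M)$ compose to zero, and $T_Q(M)=0$.

Conversely, assume that $T_Q$ vanishes identically. We first show that there is an $n$ such that
\begin{equation}\label{unif.eq}
a^n:\pi_0M_{hQ} \to \pi_0(S^{nV} \otimes M)_{hQ} \quad\text{is zero for all } M \in \D(Q,R).
\end{equation}
If not, choose for every $k \geq 0$ a module $M_k$ and a class $\xi_k \in \pi_0(M_k)_{hQ}$ with $a^k\xi_k \neq 0$. Consider the towers, indexed by $n \geq 0$,
$$
A^k_n=\pi_0(S^{(k-n)V} \otimes M_k)_{hQ}, \qquad A_n=\bigoplus_kA^k_n.
$$
The functor $T_Q$ kills each $S^{kV} \otimes M_k$, and also their sum. By the Milnor sequence, $\lim_nA_n^k=0$ and $\lim^1_nA_n=0$. Regard $\xi_n \in A^n_n$ as an element of $A_n$. The vanishing of $\lim^1$ gives elements $y_n \in A_n$ with
$$
y_n-ay_{n+1}=\xi_n, \qquad n \geq 0.
$$
The $k$-th component of this system has at most one solution, because $\lim_nA^k_n=0$. It has the solution equal to $a^{k-n}\xi_k$ for $n \leq k$ and to $0$ for $n>k$. Thus the $k$-th component of $y_0$ is $a^k\xi_k \neq 0$ for every $k$, which is impossible in a direct sum. This proves \eqref{unif.eq}. Shifting $M$, we get the same statement for all homotopy groups.

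Now let $E_k$ be the skeleta of a model of $EQ$ with finitely many cells in each dimension, and let $M_{k,m}=F(E_{k+},S^{mV} \otimes R) \in \D(Q,R)$. This is a finite extension of modules induced from the trivial group, so the norm $(M_{k,m})_{hQ} \to M_{k,m}^{hQ}$ is an equivalence. By \eqref{unif.eq}, the map $a^n:M_{k,m}^{hQ} \to M_{k,m+n}^{hQ}$ is zero on homotopy groups. Hence $a^n$ acts by zero on the outer terms of the Milnor sequences
$$
0 \to {\lim_k}^1\pi_1M_{k,m}^{hQ} \to \pi_0(S^{mV} \otimes R)^{hQ} \to \lim_k\pi_0M_{k,m}^{hQ} \to 0,
$$
and $a^{2n} \cdot 1=0$.
\end{proof}

\subsection{Modules bounded below.}
Let $k$ be an ordinary ring. Call a group $Q \neq \{e\}$ {\em essential for $k$} if it is an elementary abelian $p$-group for a prime $p$ that is not invertible in $k$.

\begin{lemma}\label{euler}
If $Q \neq \{e\}$ is not essential for $k$, then $k^{\tau Q}=0$. If $Q$ is an essential $p$-group, then $T_Q(k/pk) \neq 0$ for the trivial action, and hence $k^{\tau Q} \neq 0$.
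\end{lemma}

\begin{proof}
The Thom isomorphism identifies $a^n \cdot 1$ with the image in $H^*(Q,k)$ of $e^n$, where $e \in H^*(Q,\Z)$ is the Euler class of $V$. Every proper subgroup fixes a nonzero vector in $V$, so $e$ restricts to zero on it. If $Q$ is not of prime power order, then $e$ vanishes on all Sylow subgroups, and $e=0$.

Let $Q$ be a $p$-group. Its cohomology in positive degrees is killed by $|Q|$, which settles the case when $p$ is invertible in $k$. By Quillen's theorem \cite{Q}, a class in $H^*(Q,\FF_p)$ that vanishes on all elementary abelian subgroups is nilpotent. So if $Q$ is not elementary abelian, some power of $e$ is divisible by $p$, and a higher power is zero.

Finally, let $Q$ be essential. Then $e$ is the product of the first Chern classes of the nontrivial characters. Modulo $p$, these are nonzero elements of a polynomial subalgebra in $H^*(Q,\FF_p)$, so that $H^*(Q,\FF_p)[e^{-1}] \neq 0$. The groups $\pi_i(S^{-nV} \otimes \FF_p)_{hQ}$ are finite, so $\pi_*T_Q(\FF_p)$ is the graded dual of this localization. Since $k/pk$ is a nonzero $\FF_p$-vector space, $T_Q(\FF_p)$ is a retract of $T_Q(k/pk)$. The last assertion follows from Proposition~\ref{unbounded}.
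\end{proof}

\begin{prop}\label{bounded}
Let $R$ be connective, and let $Q \neq \{e\}$. Then $T_Q(M)=0$ for all $M \in \D(Q,R)$ bounded below if and only if $Q$ is not essential for $\pi_0R$.
\end{prop}

\begin{proof}
If $Q$ is essential, Lemma~\ref{euler} gives a discrete module $M$ with $T_Q(M) \neq 0$. Otherwise, $T_Q$ kills all $\pi_0R$-modules with $Q$-action, by Lemma~\ref{euler} and Proposition~\ref{unbounded}. If $M$ is bounded below, each truncation $\tau_{\leq m}M$ is a finite extension of shifts of such modules. For fixed $n$, the connectivity of $(S^{-nV} \otimes \tau_{>m}M)_{hQ}$ tends to infinity with $m$. Exchanging the two limits, we get $T_Q(M) \cong \lim_mT_Q(\tau_{\leq m}M)=0$.
\end{proof}

\section{Points and sections.}\label{pt.sec}

In this section and the next, $\C$ is a finite category of Galois type with a terminal object $\ppt$.

\subsection{Points.}
The substitute for a section of a group is the following notion.

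\begin{defn}
A {\em point} $x$ of $\C$ consists of a finite group $Q_x$ and a lex functor $x:\Gamma_\C \to \Gamma_{Q_x}$. A morphism $x \to y$ is a lex functor $u:\Gamma_{Q_x} \to \Gamma_{Q_y}$ with an isomorphism $u \circ x \cong y$. Points with $Q_x \in \X$, their morphisms, and isomorphisms between morphisms form a $(2,1)$-category $\Pt(\C,\X)$.
\end{defn}

\begin{lemma}\label{repr}
Every lex functor $x:\Gamma_\C \to \Gamma$ is isomorphic to $\Hom(c,-)$ for some $c \in \C$. Consequently, $\Lex(\Gamma_\C,\Gamma_Q)$ is equivalent to the groupoid of objects $c \in \C$ with an action $\rho:Q \to W_c$, the corresponding point being $\rho^* \circ \tau_c$.
\end{lemma}

\begin{proof}
Consider the category of pairs $(c,\xi)$ with $c \in \C$, $\xi \in x(c)$. It is nonempty and has finitely many isomorphism classes. Since $x$ preserves coproducts, any element of $x(S)$ comes from a component of $S$. Applying this to products and equalizers in $\Gamma_\C$, we see that the category is cofiltered. Two parallel arrows in it are equalized by an epimorphism, so they coincide. Thus it is equivalent to a finite cofiltered partially ordered set, and has an initial object. This object corepresents $x$ on $\C$, hence on $\Gamma_\C$. The second claim follows from the Yoneda lemma, since $\Gamma_Q=\Fun(BQ,\Gamma)$.
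\end{proof}

We call $c=c_x$ the {\em base} of the point $x=\rho^* \circ \tau_c$, and we call $x$ {\em faithful} if $\rho$ is injective. For a subgroup $L \subset Q_x$, the functor $x^L:S \mapsto x(S)^L$ is a point with group $N_{Q_x}(L)/L$. Denote its base by $c_x/L$. The inclusion $x^L \subset x$ gives a map $c_x \to c_x/L$. This map is invertible exactly when $\rho(L)$ is trivial. As endomorphisms in $\C$ are invertible, we get
\begin{equation}\label{base.eq}
c_x/L \cong c_x \iff \rho(L)=\{e\}.
\end{equation}
Functoriality gives an equivalence of underlying $R$-modules
\begin{equation}\label{phi.eq}
\Phi^Lx_!X \cong \Phi^{c_x/L}X, \qquad X \in \DM(\C,R).
\end{equation}
In particular, $x_!$ preserves objects bounded below.

A morphism out of $x$ is the same thing as a point $u$ of the orbit category $O_{Q_x}$. By Lemma~\ref{repr}, it has the form $u=\sigma^* \circ (-)^L$ for a subgroup $L \subset Q_x$ and a homomorphism $\sigma:Q_u \to N_{Q_x}(L)/L$. Its target $u \circ x=\sigma^* \circ x^L$ has base $c_x/L$.

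\subsection{Faithful points.}
Let $\Pt_c(\C,\X) \subset \Pt(\C,\X)$ be the full subcategory of points with base isomorphic to $c$.

\begin{lemma}\label{faith}
\begin{enumerate}
\item The functor $W_c/Q \mapsto \Res_Q \circ\, \tau_c$ identifies $O_\X(W_c)^{opp}$ with the full subcategory of faithful points in $\Pt_c(\C,\X)$. The embedding of this subcategory has a right adjoint.
\item Let $\C=O_G$. The embedding of all faithful points into $\Pt(O_G,\X)$ has a right adjoint that preserves bases. If $x$ is faithful, then $u \circ x$ is faithful if and only if $u$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point $y=\rho^* \circ \tau_c$, let $\bar y$ be the faithful point with base $c$ and group $\rho(Q_y)$. Inflation gives a morphism $\bar y \to y$. Inflation of finite sets is fully faithful, so $\Map(x,\bar y) \to \Map(x,y)$ is the inclusion of those morphisms $u=\sigma^* \circ (-)^L$ for which $\sigma$ kills $\ker\rho$. This condition is automatic when $x^L$ is faithful, because $\sigma^* \circ x^L \cong y$. To see that $y \mapsto \bar y$ is the required right adjoint, it therefore suffices to check that $x^L$ is faithful whenever $x$ is.

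In (i), $x$ and $y$ have the same base, so $L$ is trivial by \eqref{base.eq}, and $x^L=x$. In (ii), $x$ sends $S$ to the $K/H$-set $S^H$ for some section $(K,H)$. For $L=H'/H$, the point $x^L$ sends $S$ to $S^{H'}$, with the action of $N_K(H')/H' \subset N_G(H')/H'$. It is faithful, and this also gives the last claim of (ii).

It remains to compute the morphisms in (i) between the points given by subgroups $Q,Q' \subset W_c$. Since $L$ must be trivial, Lemma~\ref{repr} identifies them with the fiber of $\Map(BQ',BQ) \to \Map(BQ',BW_c)$ over the inclusion. This is the set of equivariant maps $W_c/Q' \to W_c/Q$.
\end{proof}

\subsection{The case of a group.}
Let $\Sec(G,\X)$ be the category of sections $(K,H)$ of $G$ with $K/H \in \X$, in which a morphism $(K',H') \to (K,H)$ is a $G$-map
$$
G/K' \to G/K, \quad eK' \mapsto gK, \qquad\text{such that } gHg^{-1} \subset H'.
$$
A section gives the faithful point $S \mapsto S^H$ with group $K/H$. A morphism of sections gives a morphism of points in the opposite direction: restrict along $G/K' \to G/K$, then take $H'$-fixed points.

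\begin{lemma}\label{sections}
This identifies $\Sec(G,\X)^{opp}$ with the category of faithful points in $\Pt(O_G,\X)$.
\end{lemma}

\begin{proof}
Every faithful point comes from a section. Morphisms from the point $(K,H)$ to the point $(K',H')$ form a fiber of the map
$$
\Lex(\Gamma_{K/H},\Gamma_{K'/H'}) \to \Lex(\Gamma_G,\Gamma_{K'/H'}).
$$
By Lemma~\ref{repr}, this map is obtained by applying $\Fun(B(K'/H'),-)$ to the functor $G \times_K -$ from the groupoid of $K/H$-orbits to the groupoid of $G$-orbits. The fiber of this functor over $G/H'$ is the set of cosets $gK$ with $gHg^{-1} \subset H' \subset gKg^{-1}$. The $K'/H'$-fixed elements of this set are exactly the morphisms $(K',H') \to (K,H)$.
\end{proof}

\section{Descent.}\label{desc.sec}

\subsection{The comparison theorem.}
The functors $x_!$ assemble into a functor
$$
\Theta:\DM(\C,R) \to \DL(\C,\X,R)=\lim_{x \in \Pt(\C,\X)}\DM(Q_x,R).
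$$
It preserves colimits, and it is symmetric monoidal if $R$ is commutative. An object $B$ of the target is a family of objects $B_x \in \DM(Q_x,R)$ with coherent equivalences $u_!B_x \cong B_{u \circ x}$. Let $\DL_+(\C,\X,R)$ be the full subcategory where all $B_x$ are bounded below, that is, the limit of the categories $\DM_+(Q_x,R)$.

\begin{theorem}\label{main}
Let $\C$ be a finite category of Galois type with a terminal object, let $\X$ be a nonempty class of finite groups closed under isomorphisms, subgroups and quotients, and let $R$ be an associative ring spectrum.
\begin{enumerate}
\item The functor $\Theta:\DM(\C,R) \to \DL(\C,\X,R)$ is an equivalence if and only if $R^{\tau Q}=0$ for every $c \in \C$ and every subgroup $Q \subset W_c$ outside $\X$.
\item Let $R$ be connective. The functor $\Theta:\DM_+(\C,R) \to \DL_+(\C,\X,R)$ is an equivalence if and only if $\X$ contains all elementary abelian $p$-subgroups of all the groups $W_c$, for every prime $p$ not invertible in $\pi_0R$.
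\end{enumerate}
In either case, if the condition fails, then the functor is not fully faithful.
\end{theorem}

The proof rests on a computation of maps into the objects $\Theta j_cM$, which needs no assumption on $R$ or $M$.

\subsection{Maps into a stratum.}
We begin with a single group.

\begin{lemma}\label{local}
Let $Q$ be a finite group, let $\Lambda \subset [O_Q]$ be any subset, and let $J_\Lambda$ be the category of all faithful points of $O_Q$ with base in $\Lambda$. Let $Y,Z \in \DM(Q,R)$, with $Z$ supported in $\Lambda$. Then the map
$$
\hom(Y,Z) \to \lim_{y \in J_\Lambda}\hom(y_!Y,y_!Z)
$$
is an equivalence.
\end{lemma}

\begin{proof}
Both sides are exact in $Z$. By Lemma~\ref{strata}, we may assume that $Z=j_cM$ for some orbit $c \in \Lambda$.

Suppose first that all orbits in $\Lambda$ have the same cardinality. Then there are no morphisms in $J_\Lambda$ between points with non-isomorphic bases. By Lemma~\ref{faith}~(i), applied to the class of all finite groups, $\tau_b$ is initial among the faithful points with base $b$. So the limit is
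$$
\prod_{b \in \Lambda}\hom(\tau_{b!}Y,\tau_{b!}Z).
$$
If $b \not\cong c$, there is no map $b \to c$, and $\tau_{b!}Z=0$ by \eqref{phi.eq}. By Lemma~\ref{strata}~(i), the remaining factor is $\hom(\tau_{c!}Y,M^\fr)$, and our map is the equivalence given by adjunction.

In general, consider the diagram $D(y)=\hom(y_!Y,y_!Z)$ on all faithful points of $O_Q$. Fix such a point $y$, given by a section $(K,H)$. Let $\Lambda'$ be the set of $K/H$-orbits $K/H'$, $H \subset H' \subset K$, such that $Q/H' \cong c$. All of them have the same cardinality. By Lemma~\ref{faith}~(ii), the category of morphisms from $y$ to points of $J_{\{c\}}$ is the category of faithful points of $O_{K/H}$ with base in $\Lambda'$. By \eqref{phi.eq}, $y_!Z$ is supported in $\Lambda'$. The first case, for the group $K/H$, now says that $D$ is the right Kan extension of its restriction to $J_{\{c\}}$. By (L2) and the first case again,
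$$
\lim_{J_\Lambda}D \cong \lim_{J_{\{c\}}}D \cong \hom(Y,Z).
$$
\end{proof}

For $B \in \DL(\C,\X,R)$, $c \in \C$ and a subgroup $Q \subset W_c$ in $\X$, let $B_{c,Q}$ be the component of $B$ at the faithful point $\Res_Q \circ\, \tau_c$. By Lemma~\ref{strata}~(i), we have $(\Theta j_cM)_{c,Q} \cong \Res_QM^\fr$.

\begin{prop}\label{key}
For any $B \in \DL(\C,\X,R)$, $c \in \C$ and $M \in \D(W_c,R)$, restriction to the faithful points with base $c$ gives an equivalence
$$
\hom(B,\Theta j_cM) \cong \lim_{W_c/Q \in O_\X(W_c)^{opp}}\hom(B_{c,Q},\Res_QM^\fr).
$$
\end{prop}

\begin{proof}
The left-hand side is the limit over $\Pt(\C,\X)$ of the diagram $D(x)=\hom(B_x,Z_x)$, where $Z_x=x_!j_cM$. We claim that $D$ is the right Kan extension of its restriction to $\Pt_c(\C,\X)$.

Fix $x$, and let $\Lambda$ be the set of orbits $Q_x/L$ with $c_x/L \cong c$. By \eqref{phi.eq}, $Z_x$ is supported in $\Lambda$. Morphisms from $x$ to points of $\Pt_c(\C,\X)$ are the points $u \in \Pt(O_{Q_x},\X)$ with base in $\Lambda$, and
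$$
D(u \circ x) \cong \hom(u_!B_x,u_!Z_x).
$$
By Lemma~\ref{faith}~(ii) and (L1), the limit over these $u$ can be taken over the faithful ones. Since $Q_x \in \X$, every faithful point of $O_{Q_x}$ has its group in $\X$. So the limit is $D(x)$ by Lemma~\ref{local}, which proves the claim.

By (L2), we may compute $\lim D$ over $\Pt_c(\C,\X)$. By Lemma~\ref{faith}~(i) and (L1), we may then pass to $O_\X(W_c)^{opp}$.
\end{proof}

Take $B=\Theta Y$ and use \eqref{compl.eq}. We find that the map
$$
\hom(Y,j_cM) \to \hom(\Theta Y,\Theta j_cM)
$$
is identified with the natural map
\begin{equation}\label{ff.eq}
\hom(\tau_{c!}Y,M^\fr) \to \hom(\tau_{c!}Y,F(E\X_+,M^\fr)).
\end{equation}

\subsection{Filtration of the limit.}
For $B \in \DL(\C,\X,R)$, put $\Phi^cB=B_{c,\{e\}}$. By Lemma~\ref{faith}~(i), the automorphism group of the corresponding point is $W_c$, so that $\Phi^cB \in \D(W_c,R)$. We have $\Phi^c\Theta X \cong \Phi^cX$. For any point $x$ and any $L \subset Q_x$, the morphism $(-)^L:\Gamma_{Q_x} \to \Gamma$ gives an equivalence of $R$-modules
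\begin{equation}\label{phiB.eq}
\Phi^LB_x \cong \Phi^{c_x/L}B.
\end{equation}
Hence the functors $\Phi^c$ are jointly conservative on $\DL(\C,\X,R)$, and $B$ lies in $\DL_+(\C,\X,R)$ if and only if all $\Phi^cB$ are bounded below.

\begin{lemma}\label{filt}
Every $B \in \DL(\C,\X,R)$ has a finite filtration with quotients $\Theta j_c\Phi^cB$, $c \in [\C]$.
\end{lemma}

\begin{proof}
Let $U \subset [\C]$ be closed. For every point $x$, the subgroups $L \subset Q_x$ with $c_x/L \notin U$ form a family $\F_x$. By \eqref{phi.eq}, a transition functor $u_!$ carries objects supported in $\F_x$ to objects supported in $\F_{u \circ x}$, and similarly for the complements. By their uniqueness, the sequences \eqref{iso.sep} for the objects $B_x$ and the families $\F_x$ assemble into a cofiber sequence $B' \to B \to B''$. Here $\Phi^cB'=0$ for $c \in U$, and $\Phi^cB''=0$ for $c \notin U$. Using a maximal chain of closed subsets, we reduce to the case when $\Phi^{c'}B=0$ for all classes $c'$ but one, say $c$.

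Put $M=\Phi^cB$. By \eqref{base.eq} and \eqref{phiB.eq}, all the objects $B_{c,Q}$ are free. They therefore form an object of
$$
\lim_{W_c/Q \in O_\X(W_c)^{opp}}\D(Q,R) \cong \D(W_c,R),
$$
where the equivalence holds because $\colim BQ=(E\X)_{hW_c}=BW_c$. This object is $M$. We thus have a compatible system of equivalences $B_{c,Q} \cong \Res_QM^\fr$. By Proposition~\ref{key}, it comes from a map $B \to \Theta j_cM$. This map induces an equivalence on $\Phi^c$, and the other functors $\Phi^{c'}$ kill both sides. So it is an equivalence.
\end{proof}

Call an object of $\DM(\C,R)$ or of $\DL(\C,\X,R)$ {\em good} if all its geometric fixed points are good modules. In each category, the good objects form a stable subcategory.

\begin{prop}\label{good.equi}
The functor $\Theta$ restricts to an equivalence between the full subcategories of good objects.
\end{prop}

\begin{proof}
If $M$ is good, then \eqref{ff.eq} is an equivalence for every $Y$. By Lemma~\ref{strata}~(ii), $\Theta$ is fully faithful on good objects. Their essential image is then closed under extensions, and Lemma~\ref{filt} shows that it contains every good $B$.
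\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under the condition in (i), every object on either side is good, by Lemma~\ref{good} and Proposition~\ref{unbounded}. Under the condition in (ii), every object bounded below is good, by Lemma~\ref{good} and Proposition~\ref{bounded}; moreover, $X$ is bounded below if and only if $\Theta X$ is. In both cases, Proposition~\ref{good.equi} gives the equivalence.

Conversely, assume that $\Theta$ is fully faithful. In case (ii), all modules in the rest of the argument are taken bounded below; the objects $R_\ppt$ and $j_cM$ are then bounded below by \eqref{td.eq} and \eqref{j.eq}. Put $Y=R_\ppt$ in \eqref{ff.eq}. Since $\tau_c(\ppt)$ is a single point, we get
$$
F(\wt{E}\X,M^\fr)^{W_c}=0 \quad\text{for all } M \in \D(W_c,R).
$$
Take $M=\Ind_Q^{W_c}M'$. Since induction agrees with coinduction, we get $F(\wt{E}\X,(M')^\fr)^Q=0$ for all subgroups $Q \subset W_c$ and all $M' \in \D(Q,R)$. This also applies to the restrictions of $M'$ to subgroups, so every such $M'$ is good. If $Q \notin \X$, Lemma~\ref{good} gives $T_Q(M')=0$ for all $M'$. The required condition now follows from Proposition~\ref{unbounded} in case (i), and from Proposition~\ref{bounded} in case (ii).
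\end{proof}

\section{Applications.}\label{app.sec}

\subsection{Mackey functors and equivariant spectra.}
For $\C=O_G$, the subgroups of the groups $W_c$ are exactly the subquotients of $G$. By Lemma~\ref{faith}~(ii), Lemma~\ref{sections} and (L1),
$$
\DL(O_G,\X,R) \cong \lim_{(K,H) \in \Sec(G,\X)^{opp}}\DM(K/H,R),
$$
and likewise for objects bounded below. As in the Introduction, we write $\Sec(G)$ when $\X$ is the class of elementary abelian groups. Let $\Sp^G_+$ and $\Sp^G_\omega$ be the categories of $G$-spectra that are bounded below and compact, respectively.

\begin{corr}\label{groups}
For every finite group $G$, there are symmetric monoidal equivalences
$$
\DM(G) \cong \lim \DM(K/H), \qquad
\Sp^G_+ \cong \lim \Sp^{K/H}_+, \qquad
\Sp^G_\omega \cong \lim \Sp^{K/H}_\omega,
$$
with the limits taken over $\Sec(G)^{opp}$. Each of the first two holds over $\Sec(G,\X)^{opp}$ if and only if $\X$ contains all elementary abelian subquotients of $G$.
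\end{corr}

\begin{proof}
For $\DM(G)$, combine Theorem~\ref{main}~(i) with Lemma~\ref{euler}. For $\Sp^G_+$, apply Theorem~\ref{main}~(ii) with $R=\Sph$. The compact $G$-spectra are the dualizable objects of $\Sp^G_+$. An object in a limit of symmetric monoidal categories is dualizable if and only if its components are \cite[Proposition 4.6.1.11]{HA}, and this gives the third equivalence.
\end{proof}

\begin{corr}
A $G$-spectrum $X$ is compact, respectively invertible, if and only if the $K/H$-spectrum $\Phi^H\Res_KX$ is so for every $(K,H) \in \Sec(G)$. The Picard space of $\Sp^G$ is the limit of the Picard spaces of the categories $\Sp^{K/H}$.
\end{corr}

\begin{proof}
Either condition, applied to the sections $(H,H)$, forces $X$ to be bounded below. Now use Corollary~\ref{groups}.
\end{proof}

\begin{exa}
For $Q \neq \{e\}$, the spectrum $\Sph^{\tau Q}$ is nonzero exactly when $Q$ has prime power order \cite{Ca}, \cite{MNN2}. Thus $\Sp^G$ is the limit over $\Sec(G,\X)^{opp}$ if and only if $\X$ contains all subquotients of $G$ of prime power order. In particular, the boundedness assumption in Corollary~\ref{groups} cannot be removed. By \cite{MNN2}, abelian groups of prime power order suffice for $R=MU$, and cyclic groups of prime power order suffice for $R=KU$. If $R$ is an ordinary ring in which $|G|$ is invertible, the trivial group suffices, and we recover the splitting of \cite[Corollary 7.16]{K}.
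\end{exa}

\begin{remark}
The theorem has no analogue for the abelian category of Mackey functors. For $G=\Z/p^2$, take the Mackey functor with value $\FF_p$ on all three orbits, identity transfers and zero restrictions. Its value at $G/G$ spans a subfunctor. The projection to the quotient is not invertible. However, it becomes invertible after restriction to $\Z/p$, and also after dividing out the transfers from the trivial subgroup, hence on every elementary abelian section.
\end{remark}

\subsection{The Frattini square.}
For $p$-groups, the theorem has an inductive form. Put
$$
\partial\DM(G)=\lim_{G/K \in O_\PP(G)^{opp}}\DM(K).
$$
This is the category of compatible families of derived Mackey functors for the proper subgroups of $G$.

\begin{corr}
Let $G$ be a nontrivial finite $p$-group with Frattini subgroup $N$. Then there is a Cartesian square
$$
\begin{CD}
\DM(G) @>{\Phi^N}>> \DM(G/N)\\
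@VVV @VVV\\
\partial\DM(G) @>{\Phi^N}>> \partial\DM(G/N).
\end{CD}
$$
The same holds for equivariant spectra that are bounded below, and for compact ones.
\end{corr}

\begin{proof}
Let $A,B \subset \Sec(G)$ be the full subcategories given by the conditions $K \neq G$ and $H \supset N$, respectively. Both are sieves. They cover $\Sec(G)$, because $G/H$ is elementary abelian only if $H \supset N$. So the nerve of $\Sec(G)$ is the union of their nerves, and the limit over $\Sec(G)^{opp}$ is the fibered product of the limits over $A^{opp}$ and $B^{opp}$ over the limit for $(A \cap B)^{opp}$. Now $B=\Sec(G/N)$ has a terminal object, and the corresponding limit is $\DM(G/N)$.

Let $A'$ be the category of all sections with $K \neq G$. The objects of $A$ over a given $(K,H) \in A'$ form the category $\Sec(K/H)$. By Corollary~\ref{groups} for $K/H$ and (L2), the limits over $A^{opp}$ and $(A')^{opp}$ agree. The embedding $O_\PP(G)^{opp} \subset (A')^{opp}$, $G/K \mapsto (K,\{e\})$, has the right adjoint $(K,H) \mapsto G/K$. So by (L1), this limit is $\partial\DM(G)$. The same argument for $G/N$ computes the limit over $(A \cap B)^{opp}$. The proof for spectra is identical.
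\end{proof}

For $G=\Z/p^n$, the lower row is $\DM(\Z/p^{n-1})^{h\Z/p} \to \D(\Z/p,\Z)$. This is the case covered by \cite{NS} and \cite{AMR2}.

\subsection{Polynomial functors.}
Let $\C$ be the category of nonempty sets of cardinality at most $d$ and surjections. It is of Galois type \cite[Example 6.4]{K}, it has a terminal object, and the groups $W_c$ are symmetric groups. By \cite{G2} and \cite{BHK}, $\DM(\C,\Sph)$ is the category of reduced $d$-excisive functors from finite spectra to spectra, the values of the Mackey functor being the cross-effects evaluated on spheres. By Theorem~\ref{main}~(ii), the functors for which these values are bounded below form the limit of the categories $\Sp^{Q_x}_+$ over the points $x$ of $\C$ with $Q_x$ elementary abelian.

\subsection{Other categories of Galois type.}\label{other.subs}
First let $\C$ have a terminal object, but drop the finiteness assumption. For example, $\C$ may be the category of finite orbits of an infinite group. By Lemma~\ref{closed}, the category $\DM_{fs}(\C,R)$ of Mackey functors with finite support in the sense of \cite{K} is the union of the categories $\DM(U,R)$, where $U \subset [\C]$ runs over nonempty finite closed subsets. For $U \subset U'$, composition with $r$ identifies $\Pt(U,\X)$ with the full subcategory in $\Pt(U',\X)$ of points with base in $U$. Let $\Pt(\C,\X)$ be the union of these categories, and define $\DL(\C,\X,R)$ as before.

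\begin{corr}
Assume that $R^{\tau Q}=0$ for all subgroups $Q \subset W_c$ outside $\X$. Then
$$
\DL(\C,\X,R) \cong \lim_U\DM(U,R),
$$
the limit being taken along the functors $r_!$. The functor $\Theta$ identifies $\DM_{fs}(\C,R)$ with the full subcategory of those $B$ for which only finitely many $\Phi^cB$ are nonzero.
\end{corr}

\begin{proof}
A limit over a filtered union of categories is the limit of the limits over its members, so the first claim follows from Theorem~\ref{main}. If only finitely many $\Phi^cB$ are nonzero, the corresponding objects $c$ lie in some $U$. For every $U' \supset U$, the functor $r_!$ identifies the objects of $\DM(U',R)$ supported in $U$ with $\DM(U,R)$, and the second claim follows.
\end{proof}

Finally, suppose that $\C$ is finite but need not have a terminal object. Every slice $\C/t$ is a finite category of Galois type with a terminal object, so Theorem~\ref{main} applies to it. The following lemma recovers $\DM(\C,R)$ from the slices. It belongs to the parametrized formalism of \cite{Na}; we give a direct argument.

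\begin{lemma}
Restriction along the forgetful functors $p_s:\Gamma_{\C/s} \to \Gamma_\C$ gives an equivalence
$$
p^*:\DM(\C,R) \to \lim_{s \in \C^{opp}}\DM(\C/s,R).
$$
\end{lemma}

\begin{proof}
For an object $B=(B_s)$ of the limit, the value of $B_s$ at $v \to s$ depends only on $v$; call it $B(v)$. The functors $B \mapsto B(t)$, $t \in \C$, preserve colimits and are jointly conservative. It suffices to show that $p^*R_t$ corepresents $B \mapsto B(t)$. Indeed, $p^*$ preserves colimits, and it then sends compact generators fully faithfully to compact generators.

For fixed $s$, the presheaf $\Hom(-,s) \times \Hom(-,t)$ is the colimit of $\Hom(-,v)$ over all diagrams $s \gets v \to t$ in $\C$. By \eqref{td.eq}, $p_s^*R_t$ is the colimit of the objects $R_{v \to s}$ over the same diagrams. Hence $\hom(p^*R_t,B)$ is the limit of $B(v)$ over all diagrams $s \gets v \to t$, with $s$ now varying too. The functor that forgets $s$ is right adjoint to $(v \to t) \mapsto (v \gets v \to t)$, so it is cofinal. The limit is therefore $\lim_{v \to t}B(v) \cong B(t)$.
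\end{proof}

\end{document}
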